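# Optimal phase space projection without access to the noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal time domain constrained (TDC) projector of Luo, Zhang and Small allows the noise to depend on the signal, but its formula contains the noise samples themselves. We determine how closely it can be approached from the noisy record and the noise statistics. For record length $M$, window $m=o(M)$, multiplier $0<\mu\le1$ and white Gaussian noise of variance $\sigma^2$, the smallest worst-case excess residual energy is $(1+o(1))\,m(m+1)\sigma^2/\mu^2$. For $\mu>1$ and growing $m$ it is $(1+o(1))\,\mu^2m^2\sigma^2$. One explicit projector attains both values, with no assumption of stationarity, ergodicity, boundedness or low rank on the signal. Its excess remains of order $m^2\sigma^2$ for a broad class of colored, non-Gaussian and signal-dependent noise.

## I. Introduction

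Noise reduction by phase space projection goes back to Broomhead and King [1], who truncated the singular value decomposition of the trajectory matrix. Ephraim and Van Trees [2] replaced truncation by the TDC projector, which trades signal distortion against residual noise, and Refs. [3,4] extended it to colored noise. Luo, Zhang and Small [5] dropped the assumption that signal and noise are independent and found the projector that is optimal for the record at hand. Their projector is an oracle: evaluating it requires the noise realization, and hence the clean signal.

The cost of imitating an oracle filter has been studied for the unconstrained squared error, which corresponds to $\mu=1$. For causal filtering of bounded individual signals, the total excess is $O(\log M)$ at fixed filter length [6,7]. Adaptive convolution filters satisfy oracle inequalities with logarithmic factors when the signal is close to a low-dimensional shift-invariant subspace [8,9]. The theory of aggregation gives optimal orders of magnitude for combining affine estimators [10,11]. Precise constants are available for independent Gaussian vectors [12,13], whereas the rows of a trajectory matrix overlap. To our knowledge, the leading constant for the projector is unknown even for $\mu=1$ and white noise, and the optimal order is unknown for $\mu\ne1$.

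Here we find the leading constant for every $\mu>0$, uniformly over all signals, and show that no projector computed from the record improves on it. The projector that attains it is the plug-in rule of Refs. [2–4] with a modified eigenvalue floor. What is new is its finite-sample analysis and its optimality.

The second section constructs the projector and proves the upper and lower bounds. The third applies them to white, colored and multiplicative noise, and to the signal-to-noise ratio (SNR) after diagonal averaging. A conclusion follows, and two matrix estimates are proved in the appendix.

## II. Mathematical deduction

Let $s_i=d_i+n_i$, $1\le i\le M$, be the noisy series, and let $K=M-m+1\ge m$. The $K\times m$ trajectory matrix of $s$ has entries $S_{ij}=s_{i+j-1}$, and $D$, $N$ are defined in the same way. Fix $\mu>0$ and put $X=D+\mu N$ and $G=X^TX$. The criterion of Ref. [5] is the energy of

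$$R(H)=D(H-I)+\mu NH=XH-D .$$

It is minimized by $H_{\min}=G^+X^TD$, where $+$ denotes the pseudoinverse. We measure a projector $H$ by its excess

$$\mathcal E(H)=\|R(H)\|_F^2-\|R(H_{\min})\|_F^2=\operatorname{tr}\{R(H)^TXG^+X^TR(H)\}.\tag{1}$$

The signal is arbitrary, and expectations are conditional on it unless we say otherwise. We write $\|\cdot\|$ for the operator norm. For a random matrix $Y$ with $m$ columns, let

$$\|Y\|_q=\{m^{-1}E\operatorname{tr}(Y^TY)^{q/2}\}^{1/q}.$$

These norms increase with $q$ and obey Hölder's inequality, and $E\|Y\|_F^2=m\|Y\|_2^2$. We make three assumptions.

* **(A1)** $En=0$ and $n=F(\xi)$, where $\xi$ is a standard Gaussian vector and $F$ is locally Lipschitz with $E\|\nabla F\|^{16}\le\sigma^{16}$. The map $F$ may depend on $d$ in any way.
* **(A2)** $C=EN^TN\succeq (K\sigma^2/\kappa)I$ for some $\kappa\ge1$.
* **(A3)** We have a symmetric estimate $\hat C$, possibly computed from the record, with eigenvalues in $[K\sigma^2/\kappa,K\sigma^2]$ and $\|\hat C-C\|_8\le\varepsilon\sigma^2\sqrt{mK}$, where $\varepsilon\le\kappa$.

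Every Gaussian noise with covariance at most $\sigma^2I$ satisfies (A1). Conversely, (A1) and the Poincaré inequality give $\operatorname{Cov}(n)\preceq\sigma^2I$, so that $C\preceq K\sigma^2I$. If $C$ is known, then $\varepsilon=0$.

To construct the projector, choose $V$ with $V^T\hat CV=I$ and $V^TS^TSV=\operatorname{diag}(\lambda_i)$, and set

$$\hat H=I-\hat B,\qquad \hat B=V\operatorname{diag}(\beta_i)V^{-1},\qquad \beta_i=\frac{\mu^2}{\max\{\lambda_i-1+\mu^2,\ \mu^2/2\}} .\tag{2}$$

Its excess will be described by the matrices

$$\bar G=D^TD+\mu^2C,\quad A=\bar G^{-1/2},\quad B=\mu^2\bar G^{-1}C,\quad U=D^TN,\quad W=N^TN-C,$$

$$\Psi=\mu^2I+(1-\mu^2)B,\qquad \Delta=\mu U+(1-\mu)(U+U^T)B+W\Psi .$$

Put $\mathcal V=E\|A\Delta\|_F^2$ and $\delta=\sqrt{m/K}$. Constants $c$ depend only on $\mu$ and $\kappa$, and at most polynomially on $\kappa$. We use two estimates from the appendix.

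**Lemma 1.** *Assume (A1). Let $Y$ be the trajectory matrix of $d+\lambda n$, let $L$ be a fixed $m\times m$ matrix, and put $\Phi=L^TY^TYL$ and $\theta=|\lambda|\sigma\sqrt m\,\|L\|$. Then $\|\Phi-E\Phi\|_8\le56(\theta\|E\Phi\|^{1/2}+\theta^2)$.*

**Lemma 2.** *Let $\begin{pmatrix}\Phi&Z\\Z^T&J\end{pmatrix}\succeq0$ be random, with $m\times m$ blocks. Suppose that $\|\Phi-I\|_8\le c\delta$, $E\|Z\|_F^2\le cm^2$ and $\|J\|_2\le cK$. Then*

$$E\big|\operatorname{tr}(Z^T\Phi^+Z)-\|Z\|_F^2\big|\le c'\sqrt\delta\,m^2,$$

*where $c'$ is polynomial in $c$.*

Our first result holds for every window size.

**Theorem 1.** *Under (A1)–(A3), for every signal and every $m\le K$,*

$$\mathcal V\le c\,m^2\sigma^2,\qquad |E\mathcal E(\hat H)-\mathcal V|\le c(\sqrt\delta+\varepsilon)\,m^2\sigma^2 .$$

*Proof.* Rescale so that $\sigma=1$. Then $\|A\|\le c/\sqrt K$, $\|B\|\le\sqrt\kappa$ and $\|\hat B\|\le2\sqrt\kappa$. Let $\hat G=S^TS+(\mu^2-1)\hat C$. Apply Lemma 1 to $d+\mu n$, to $d+n$ and to $n$ alone. Together with (A3), this gives

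$$\|A(G-\bar G)A\|_8+\|A(\hat G-\bar G)A\|_8\le c\delta,\qquad \|W\|_8\le c\sqrt{mK},\qquad \|N\|_8\le c\sqrt K.\tag{3}$$

We first show that the floor in Eq. (2) acts in few directions. We have

$$(\hat G+\Gamma)\hat B=\mu^2\hat C,\qquad \Gamma=V^{-T}\operatorname{diag}\{(1-\mu^2/2-\lambda_i)_+\}V^{-1},\tag{4}$$

and $0\preceq\Gamma\preceq KI$. On the span of the columns of $V$ where the floor acts, $\hat G\prec\mu^2\hat C/2$. Since $\mu^2C\preceq\bar G$, the matrix

$$A\{\hat G-\bar G-\mu^2(\hat C-C)/2\}A$$

has at least $\operatorname{rank}\Gamma$ eigenvalues below $-1/2$. By Eq. (3) and (A3), $E\operatorname{rank}\Gamma\le cm\delta^8$. Hence

$$\|\Gamma\|_2\le cK\delta^4,\qquad\|\Gamma\|_4\le cK\delta^2 .\tag{5}$$

Next, $\lambda_i\beta_i^2\le2\mu^2+4$, so $\|S\hat B\|\le c\sqrt K$ however large the signal is. We have $D\hat B=S\hat B-N\hat B$ and $R(\hat H)=\mu N-X\hat B$. Therefore

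$$\|\bar G^{1/2}\hat B\|_8+\|R(\hat H)\|_8\le c\sqrt K .\tag{6}$$

By Eq. (4),

$$\bar G^{1/2}(\hat B-B)=-A(\hat G-\bar G)A\,\bar G^{1/2}\hat B-A\Gamma\hat B+\mu^2A(\hat C-C).$$

Hölder's inequality and Eqs. (3), (5), (6) then give $\|\bar G^{1/2}(\hat B-B)\|_4\le c\sqrt m$.

Now use Eq. (4) and the identity

$$\hat G-G=(1-\mu)(U+U^T)+(1-\mu^2)(N^TN-\hat C)$$

in $X^TR(\hat H)=\mu X^TN-G\hat B$. The result is

$$X^TR(\hat H)=\Delta-(\hat C-C)\Psi+(\hat G-G)(\hat B-B)+\Gamma\hat B .$$

After left multiplication by $A$, the last three terms have $\|\cdot\|_2$ norms at most $c\varepsilon\sqrt m$, $c\delta\sqrt m$ and $c\delta^3\sqrt m$.

For the first term, $\operatorname{Cov}(n)\preceq I$ gives $E\|AU\|_F^2\le m\|DA\|_F^2\le m^2$. Also $\mu(U+U^T)=G-\bar G-\mu^2W$, so $\|A(U+U^T)A\|_2\le c\delta$. Since $\|\bar G^{1/2}B\|\le c\sqrt K$ and $\|AW\|_2\le c\sqrt m$, we obtain $\mathcal V\le cm^2$. Thus $Z=AX^TR(\hat H)$ satisfies

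$$\big|E\|Z\|_F^2-\mathcal V\big|\le c(\delta+\varepsilon)m^2 .$$

Finally, apply Lemma 2 to the Gram matrix of $(XA,\ R(\hat H))$. For this matrix, $\operatorname{tr}(Z^T\Phi^+Z)=\mathcal E(\hat H)$ by Eq. (1). ∎

We next bound $\mathcal V$ with a sharp constant. Put $\gamma_\mu=\max\{\mu^2,\mu^{-2}\}$.

**Theorem 2.** *Assume (A2), and let $n\sim\mathcal N(0,\Sigma)$ given $d$.*

*(a) If $\Sigma$ is diagonal with entries $v_r\le\sigma^2$, which may depend on $d$ in any way, then*

$$\mathcal V\le\gamma_\mu\,m(m+1)\sigma^2(1+c\,m/K).$$

*(b) If the noise is stationary, with a fixed spectral density $f>0$ and absolutely summable autocovariances, and $\sigma^2=\max f$, then*

$$\mathcal V\le(1+o(1))\,\gamma_\mu\, m^2\sigma^2$$

*as $m\to\infty$, uniformly in $d$ and $K$.*

*Proof.* Again take $\sigma=1$. Choose $Q$ with $Q^TCQ=I$ and $Q^T\bar GQ=\operatorname{diag}(\mu^2/b_i)$, where $0<b_i\le1$. Then $BQ=Q\operatorname{diag}(b_i)$, $QQ^T=C^{-1}$ and $\|Q^{-1}\|^2=\|C\|$. Consequently

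$$\mathcal V\le\|C\|\sum_{i,j}E\{\mu^{-1}\sqrt{b_i}\,(Q^T\Delta Q)_{ij}\}^2 .$$

Let $y_{ij}=\mu^{-1}\sqrt{b_i}\,(Q^TUQ)_{ij}$. The part of the bracket that is linear in $n$ equals

$$\{\mu+(1-\mu)b_j\}\,y_{ij}+(1-\mu)\sqrt{b_ib_j}\;y_{ji}.$$

On the pair $(y_{ij},y_{ji})$, this map is $\mu I+(1-\mu)uu^T$ with $u=(\sqrt{b_j},\sqrt{b_i})^T$. Its eigenvalues lie between $\mu$ and $2-\mu$, as does the factor multiplying $y_{ii}$. Its norm is therefore at most $\max\{\mu,|2-\mu|\}\le\sqrt{\gamma_\mu}$.

In the quadratic part, $\Psi$ multiplies column $j$ by $\mu^2+(1-\mu^2)b_j$, which lies in $(0,\mu\sqrt{\gamma_\mu}]$. The two parts are uncorrelated because $n$ is Gaussian. For any fixed $\Lambda\succeq C^{-1}$ we thus have

$$\mathcal V\le\gamma_\mu\|C\|\,E\operatorname{tr}\{\bar G^{-1}(U\Lambda U^T+\mu^2W\Lambda W)\}.$$

Let $\Omega=EN\Lambda N^T$. Then $EU\Lambda U^T\preceq\|\Omega\|D^TD$. Isserlis' formula gives

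$$EW\Lambda W=EN^T\Omega N+T\preceq\|\Omega\|C+T,\qquad T_{ab}=\sum_{j,k=1}^m\Lambda_{jk}\sum_{t,u=0}^{K-1}\Sigma_{t+a,u+k}\Sigma_{t+j,u+b}.$$

Since $D^TD+\mu^2C=\bar G$, it follows that

$$\mathcal V\le\gamma_\mu\|C\|\{m\|\Omega\|+\mu^2\operatorname{tr}(\bar G^{-1}T)\}.\tag{7}$$

In case (a), $C$ is diagonal. Let $\nu\ge K/\kappa$ be its least diagonal entry and take $\Lambda=I/\nu$. Then

$$\|C\|\le\sum_rv_r\le\nu+m,\qquad \|\Omega\|\le m/\nu,\qquad \mu^2\bar G^{-1}\preceq I/\nu .$$

Only $j=k=(a+b)/2$ contributes to $T_{ab}$. Hence $\nu T=T^0+T^1$, where $|T^1_{ab}|\le m$ and

$$T^0_{ab}=\begin{cases}\sum_rv_rv_{r+(b-a)/2},& b-a\text{ even},\\ 0,& b-a\text{ odd}.\end{cases}$$

The matrix $T^0$ is a direct sum of two autocorrelation matrices. It is therefore positive semidefinite, and its trace is at most $m(\nu+m)$. So

$$\mu^2\operatorname{tr}(\bar G^{-1}T)\le\{m(\nu+m)+m^{5/2}\}/\nu^2,$$

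and Eq. (7) proves (a).

In case (b), let $\mathcal T(f)$ denote the $m\times m$ Toeplitz matrix with symbol $f$, so that $C=K\mathcal T(f)$. The symbol $\begin{pmatrix}f&1\\1&1/f\end{pmatrix}$ is positive semidefinite, which implies $\mathcal T(f)^{-1}\preceq\mathcal T(1/f)$. We may thus take $\Lambda=\mathcal T(1/f)/K$.

Then $\Omega$ is Toeplitz, and its symbol is $mf/K$ times a Fejér mean of $1/f$. By Fejér's theorem, $\|\Omega\|\le(1+o(1))m/K$. Write $\|f\|_{\rm A}$ for the sum of the moduli of the Fourier coefficients. Wiener's lemma shows that $\|1/f\|_{\rm A}$ is finite. Grouping the terms of $T_{ab}$ by $j+k$ gives $|T_{ab}|\le\|1/f\|_{\rm A}\|f\|_{\rm A}^2$. Hence $\mu^2\operatorname{tr}(\bar G^{-1}T)=O(m^{3/2}/K)$, and Eq. (7) proves (b). ∎

The constant $\gamma_\mu$ cannot be lowered, even when the noise is white, independent of the signal and of known variance.

**Theorem 3.** *Let $n\sim\mathcal N(0,\sigma^2I)$ and $m/M\to0$. Every projector $H$ computed from the record satisfies*

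$$\sup_dE\mathcal E(H)\ge(1-o(1))\,\sigma^2\max\{\mu^2m^2,\ m(m+1)/\mu^2\}.$$

*Proof.* Take $\sigma=1$. We bound the supremum from below by an average over $d$, and expectations now include this average. Let $d$ be a Lipschitz image of a standard Gaussian vector independent of $n$, with $Ed=0$ and $Edd^T=\tau I$. Neither $\tau$ nor the Lipschitz constant will depend on $M$ or $m$, and $c$ may depend on both of them. Put

$$g=K(\tau+\mu^2),\quad h=\frac{\tau}{\tau+\mu^2},\quad Y=D-hX,\quad Z=X^TY,\quad J=Y^TY.$$

A subscript $s$ will denote conditional expectation given the record.

We have $\|R(H_{\min})\|_F^2=\operatorname{tr}J-\operatorname{tr}(Z^TG^+Z)$. Minimizing the conditional expectation of $\|X(H-hI)-Y\|_F^2$ over $H$ gives $\operatorname{tr}J_s-\operatorname{tr}(Z_s^TG_s^+Z_s)$. Hence

$$E\mathcal E(H)\ge E\operatorname{tr}(Z^TG^+Z)-E\operatorname{tr}(Z_s^TG_s^+Z_s).$$

Regard $d+\mu n$ and $d-h(d+\mu n)$ as pure noise. Lemma 1 then gives $\|G/g-I\|_8\le c\delta$ and $\|J\|_2\le cK$. The entries of $Z$ are centered, and their variances are at most $cK$ by the Poincaré inequality. Conditional expectation preserves these norm bounds. Lemma 2 therefore applies both to $(G/g,Z/\sqrt g,J)$ and to its conditional expectation. With the seminorm $[Z]=(E\|Z-Z_s\|_F^2)^{1/2}$, we obtain

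$$E\mathcal E(H)\ge[Z]^2/g-c\sqrt\delta\,m^2 .\tag{8}$$

Eliminating $D^TD$ from $Z$ gives

$$Z=(1-h)S^TS-(1-h+\mu^2h)N^TN-(1-h+\mu h)U-(1-h)(1-\mu)U^T .\tag{9}$$

Here $[S^TS]=0$, $[U]^2\le m^2K\tau$ and $[N^TN]^2\le m(m+1)K$. We now choose two laws for $d$.

*A strong signal.* Let $d\sim\mathcal N(0,\tau I)$. Given $s$, the noise has covariance $\tau I/(1+\tau)$, so $[S^TN]^2=m^2K\tau$. Since $U=S^TN-N^TN$ and $(1-h)\sqrt\tau\le\mu/2$, Eq. (9) gives

$$[Z]\ge m\sqrt K\{(1-h+\mu h)\sqrt\tau-c_\mu\},$$

where $c_\mu$ depends only on $\mu$. Letting $M\to\infty$ and then $\tau\to\infty$ in Eq. (8) yields the bound $\mu^2m^2$.

*A weak signal with a rough spectrum.* Use tildes for coordinates in the real orthonormal Fourier basis, with frequencies $\omega_i=2\pi\lfloor i/2\rfloor/M$, $1\le i\le M$. Divide the coordinates into consecutive blocks of a fixed length $\ell\ge2$. Independently in each full block $p$, give $\tilde d_p$ a uniform direction and an independent squared length $\ell^{3/4}\upsilon$, with $\upsilon$ uniform on $[0,1]$. Then $\tau=\ell^{-1/4}/2$. Leftover coordinates are independent $\mathcal N(0,\tau)$ variables. Each block is the image of a Gaussian vector under the Lipschitz map

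$$\xi\mapsto\ell^{3/8}\sqrt{\chi_\ell(|\xi|)}\;\xi/|\xi|,$$

where $\chi_\ell$ is the distribution function of $|\xi|$.

Let $w_p=(|\tilde n_p|^2-\ell)/\sqrt{2\ell}$, and let $z$ be the component of $\tilde n_p$ along $\tilde d_p$. By independence and rotational invariance, $E(w_p|s)$ is a function of

$$\ell^{-3/4}(|\tilde s_p|^2-\ell)=\upsilon+2\ell^{-3/8}\sqrt\upsilon\,z+\sqrt2\,\ell^{-1/4}w_p .$$

The pair $(z,w_p)$ is independent of $\upsilon$ and bounded in probability. For bounded $(z,w_p)$, the right side tends to $\upsilon$ in $C^1$ on compact subsets of $(0,1]$ as $\ell\to\infty$. Its conditional law therefore tends to the uniform law in total variation. So $w_p$ and $|\tilde s_p|$ become independent in total variation. Since $Ew_p=0$ and $Ew_p^4\le9$, it follows that

$$e_\ell=E\{E(w_p|s)\}^2\to0 .$$

An entry of $N^TN$ at lag $k$ differs by $m-1$ terms from the circular sum

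$$\sum_tn_tn_{t+k}=\sum_i\cos(k\omega_i)\,\tilde n_i^2 .$$

Replace each $\omega_i$ by the first frequency $\omega_p$ of its block, and discard the incomplete block. The total error has variance $O(m+m^2\ell^2/M+\ell)=o(M)$. The blocks remain independent given $s$. The mean conditional variance of the entry is therefore

$$2\ell(1-e_\ell)\sum_p\cos^2(k\omega_p)+o(M)=2(1-e_\ell)\sum_i\cos^2(k\omega_i)+o(M),$$

uniformly for $|k|<m$. The last sum is $M$ for $k=0$ and $M/2$ otherwise. Thus $[N^TN]^2=(1-e_\ell+o(1))\,m(m+1)K$.

Insert this in Eqs. (8) and (9), and let $M\to\infty$ and then $\ell\to\infty$. Both $\tau$ and $h$ tend to zero, and we obtain the bound $m(m+1)/\mu^2$. ∎

Theorems 1–3 together give the main result. For white Gaussian noise and any $m=o(M)$,

$$\inf_H\sup_dE\mathcal E(H)=(1+o(1))\,\sigma^2\times\begin{cases}m(m+1)/\mu^2,&0<\mu\le1,\\[2pt] \mu^2m^2,&\mu>1,\ m\to\infty,\end{cases}\tag{10}$$

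and $\hat H$ attains this value. In the first line, $m$ may be fixed or growing. By Theorem 2(a), Eq. (10) still holds if the supremum also runs over signal-dependent variances obeying (A2) with a fixed $\kappa$, provided $C$ is known.

## III. Analytical results

We apply the theorems to the three kinds of contamination considered in Ref. [5]. All results in this section are derived, and no simulations are reported.

For additive white or colored Gaussian noise with a known spectrum, we take $\hat C=C$, and Theorems 1 and 2 apply directly. Case (b) includes every stable autoregressive process.

For multiplicative noise, let $n_t=\zeta_td_t$, where $\zeta$ is stationary, independent of $d$ and of known law. A mean $E\zeta_t=\alpha>0$ can be removed exactly. Indeed, $s/(1+\alpha)=d+n'$ with $En'=0$, and

$$X=(1+\mu\alpha)(D+\mu'N'),\qquad \mu'=\frac{\mu(1+\alpha)}{1+\mu\alpha}.$$

We solve the centered problem with multiplier $\mu'$ and divide the projector by $1+\mu\alpha$, which leaves the excess unchanged. So assume $\alpha=0$.

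We treat two laws: white Gaussian $\zeta$, and the centered square of a stable Gaussian autoregressive process $\eta$, as in Ref. [5]. In both cases the autocovariances $r_k$ are nonnegative and summable, and the spectral density has a positive minimum $f_0$. Suppose that $|d_t|\le1$ and that each column of $D$ has squared norm at least $pK$, for a fixed $p>0$. Then $C_{aj}=r_{a-j}(D^TD)_{aj}$, and Schur's product theorem gives $C\succeq f_0pKI$.

The matrix $C$ now depends on the unknown signal, but it has the unbiased estimate

$$\hat C^0_{aj}=\frac{r_{a-j}}{1+r_{a-j}}\,(S^TS)_{aj}.$$

By the scalar case of Eq. (12) below, each entry of $S^TS$ deviates from its mean by $O(\sigma\sqrt K)$ in $L^8$. Summing over the diagonals gives $\|\hat C^0-C\|_8=O(\sigma\sqrt K)$. Clipping the eigenvalues to the interval in (A3) at most doubles this error, by Mirsky's inequality. Hence $\varepsilon=O(m^{-1/2})$.

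For white Gaussian $\zeta$, Theorem 2(a) applies with $\sigma^2=r_0$. For the squared process, $\|\nabla F\|=O(\max_t|\eta_t|)$, so Theorem 1 applies with $\sigma^2$ and $\kappa$ of order $\log M$. Table I collects the bounds.

**Table I.** Upper bounds on $E\mathcal E(\hat H)$ for centered noise.

| Noise | Range | Bound |
|---|---|---|
| Additive white Gaussian | $m=o(M)$ | $(1+o(1))\,\gamma_\mu\, m(m+1)\sigma^2$ |
| Additive colored Gaussian | $m\to\infty$, $m=o(M)$ | $(1+o(1))\,\gamma_\mu\, m^2\max f$ |
| Multiplicative white Gaussian | $m\to\infty$, $m=o(M)$ | $(1+o(1))\,\gamma_\mu\, m^2r_0$ |
| Multiplicative squared autoregressive | $m\le K$ | $m^2(\log M)^{O(1)}$ |

Reference [5] judges a projector by the SNR of the series $z(H)$ obtained from $SH$ by diagonal averaging. In this metric $H_{\min}$ can be surpassed. For $m\le t\le K$, the series $z(H)$ is the output of a filter with $2m-1$ taps, as is known from Ref. [14].

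Apply Eq. (2) with window $2m-1$ and $\mu=1$, supposing that our assumptions hold for this window. Let $\hat z$ be the central column of the projected matrix. The excess in Eq. (1) is a sum of nonnegative contributions from the columns, so Theorem 1 gives

$$E\sum_{t=m}^K(\hat z_t-d_t)^2\le E\min_H\sum_{t=m}^K\{z_t(H)-d_t\}^2+c\,m^2\sigma^2 .\tag{11}$$

The minimum is over all $m\times m$ matrices, chosen with knowledge of the noise. It includes $H_{\min}$ for every $\mu$.

The gain can be arbitrarily large. Let $m=2$ and $d_t=\sqrt2\cos(\pi t/2)$, and let the noise be a Gaussian AR(1) process with unit variance and correlation $\rho\in(0,1)$. As $M\to\infty$, $H_{\min}$ tends to the matrix with eigenvectors $(1,\pm1)^T$ and eigenvalues $h_\pm=1/\{1+\mu^2(1\pm\rho)\}$. After averaging, its frequency response is

$$h_+\cos^2(\omega/2)+h_-\sin^2(\omega/2).$$

This is at least $h_+$ everywhere and at most $(1+h_+)/2$ at the signal frequency. The error per sample is therefore at least $(1-h_+)^2/4+h_+^2\ge1/5$, so the SNR is below 7 dB for every $\mu$.

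In contrast, the filter $s_t-(s_{t-1}+s_{t+1})/2$, which is $z(H)$ for a suitable $H$, reproduces $d$. It leaves noise of variance $(1-\rho)(3-\rho)/2$. By Eq. (11), $\hat z$ does at least as well in the limit. Its SNR exceeds 19 dB at $\rho=0.99$ and diverges as $\rho\to1$.

## IV. Conclusion

The optimal TDC projector can be approached without knowing the noise samples, and Eq. (10) gives the exact leading cost of doing so for arbitrary signals. For long windows the cost per entry of the trajectory matrix is $\max\{\mu^2,\mu^{-2}\}\,\sigma^2m/M$. The order $m^2\sigma^2$ of the total cost persists under the general signal-dependent noise of Theorem 1.

Three cases are not settled exactly. For $\mu>1$ and fixed $m$, our bounds differ by a factor of up to $1+1/m$. For a given colored spectrum, we prove only an upper bound. For non-Gaussian noise, we do not evaluate the constant.

## Appendix

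We use the matrix moment inequality of Huang and Tropp [15] for the Gaussian measure. If $\Phi(\xi)$ is a symmetric matrix function of a standard Gaussian vector and $q\ge2$ is even, then

$$\|\Phi-E\Phi\|_q^2\le(q-1)\Big\|\sum_i(\partial_{\xi_i}\Phi)^2\Big\|_{q/2}.\tag{12}$$

Its scalar case shows that under (A1) the noise has finite sixteenth moments.

*Proof of Lemma 1.* Write $x=d+\lambda n$, and let $|\cdot|_4$ be the Schatten 4-norm. We claim that, for every series $x$,

$$\Big|\sum_r(\partial_{x_r}\Phi)^2\Big|_4\le8m\|L\|^2\,|\Phi|_4 .\tag{13}$$

Let $T_r=\partial Y/\partial x_r$ and $J_r=L^TY^TT_rL$. Then

$$(\partial_{x_r}\Phi)^2=(J_r+J_r^T)^2\preceq2J_rJ_r^T+2J_r^TJ_r .$$

Since $\sum_rT_rT_r^T=mI_K$, we have $\sum_rJ_rJ_r^T\preceq m\|L\|^2\Phi$.

The other sum requires the Hankel structure. Fix a vector $v$, put $\phi=Lv$, and let $u_k$ be the columns of $YL$, extended by zeros. Then $\sum_r|J_rv|^2$ is the total energy of the convolutions $\phi*u_k$. By Parseval's identity, reversing $\phi$ does not change this energy. Thus

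$$\sum_r|J_rv|^2=\sum_{t=2-m}^{K}\sum_k\Big\{\sum_j\phi_ju_k(t+j-1)\Big\}^2 .$$

For $1\le t\le K-m+1$, the two filters commute, and the bracket equals $\sum_aL_{ak}(Y\phi)_{t+a-1}$. These values of $t$ contribute at most $m\|L\|^2v^T\Phi v$ in total.

Each of the other $2m-2$ values contributes $|L^TY^TP_tLv|^2$, where $P_t$ is a truncated shift with $\|P_t\|\le1$. The matrix of this quadratic form has Schatten 4-norm at most $\|L\|^2|\Phi|_4$. Adding the contributions proves Eq. (13).

The chain rule gives

$$\sum_i(\partial_{\xi_i}\Phi)^2\preceq\lambda^2\|\nabla F\|^2\sum_r(\partial_{x_r}\Phi)^2 .$$

Put $y=\|\Phi-E\Phi\|_8$, which is finite. Equations (12) and (13), with the Cauchy–Schwarz inequality and (A1), yield

$$y^2\le56\,\theta^2\|\Phi\|_8\le56\,\theta^2(\|E\Phi\|+y).$$

Solving for $y$ proves the lemma. ∎

*Proof of Lemma 2.* Write the block matrix as the Gram matrix of $(Y_1,Y_2)$. Let $u_i$ be the left singular vectors of $Y_1$ whose squared singular values $\lambda_i$ are positive, and put $a_i=|Y_2^Tu_i|^2$. Then

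$$\operatorname{tr}(Z^T\Phi^+Z)=\sum_ia_i,\qquad\|Z\|_F^2=\sum_i\lambda_ia_i,\qquad\sum_ia_i^2\le\|J\|_F^2 .$$

For $0<\theta\le1/2$ and $\lambda\ge0$, we have $|1-\lambda|\le2\theta\lambda+\theta^{-3}(1-\lambda)^4$. By the Cauchy–Schwarz inequality, the expectation to be bounded is at most

$$2\theta\,E\|Z\|_F^2+\theta^{-3}\,m\,\|\Phi-I\|_8^4\,\|J\|_2 .$$

Take $\theta=\sqrt\delta/2$ and use $\delta^2K=m$. ∎
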